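# A Universal Integral Solution of the Yang–Baxter Equation for General Linear Groups over Local Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one integral over the group $\mathrm{GL}(N,F)$ solves the Yang–Baxter equation in all irreducible unitary representations. Here $F$ is an arbitrary local field, and the group may be replaced by any of its inner forms. After a scalar normalization the R-operator is unitary and regular, and it is the only invariant solution of an RLL-relation. For the principal series of $\mathrm{SL}(2,\mathbb C)$ it gives the known kernel, and its finite-dimensional reductions give the fused Lax operators. For $p$-adic division algebras it yields finite-dimensional trigonometric solutions. A similar integral over symmetric or skew-symmetric matrices solves the reflection equation.

## 1 Introduction

The Yang–Baxter equation (YBE)
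$$
\mathrm R_{12}(u-v)\,\mathrm R_{13}(u)\,\mathrm R_{23}(v)=\mathrm R_{23}(v)\,\mathrm R_{13}(u)\,\mathrm R_{12}(u-v)\tag{1.1}
$$
produces an integrable spin chain from each representation of the symmetry group in which it has a regular solution. For finite-dimensional representations of $\mathrm{GL}(N)$ the solutions come from the fusion procedure [15].

For the principal series, integral R-operators were constructed for $\mathrm{SL}(2,\mathbb C)$ in [8], for $\mathrm{SL}(2,\mathbb R)$ in [14], and for $\mathrm{SL}(N,\mathbb C)$ by Derkachov and Manashov [9]. Neretin [17] justified the rank one formulae as identities of unitary operators. Recently Gahramanov and Karakus [11] treated the principal series of $\mathrm{GL}(2,\mathbb Q_p)$.

Chicherin, Derkachov and Spiridonov [7] showed that the $\mathrm{SL}(2,\mathbb C)$ operator contains the finite-dimensional solutions, and they stressed the expectation that the general R-operator is a universal object. However, all these formulae depend on coordinates specific to the principal series. As far as we know, no R-operator was available for an arbitrary unitary representation. In this paper we give a formula which involves nothing but the group.

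Let $F$ be a local field, with normalized absolute value $|\cdot|_F$ and a nontrivial additive character $\psi$. Let $\mathcal A$ be a central simple $F$-algebra of dimension $N^2$, and put $G=\mathcal A^\times$. This includes $\mathrm{GL}(N,\mathbb R)$, $\mathrm{GL}(N,\mathbb C)$, the quaternionic linear groups and $\mathrm{GL}(N,\mathbb Q_p)$. We write $\operatorname{tr}$ and $\det$ for the reduced trace and norm, and set
$$
|g|=|\det g|_F,\qquad d^\times g=|g|^{-N}dg,
$$
where $dg$ is the self-dual measure on $\mathcal A$. The key formula is
$$
\boxed{\ \mathbb R_{12}(u)=\int_G\psi(\operatorname{tr}g)\,|g|^{u}\,\pi_1(g)\otimes\pi_2(g^{-1})\,d^\times g.\ }\tag{1.2}
$$
As with the gamma function of a local field, the integral is understood as the Fourier transform of an analytically continued distribution, see Section 2.1.

**Theorem 1.** *For every pair of irreducible unitary representations $(\pi_1,V_1)$, $(\pi_2,V_2)$ of $G$ there is a strongly continuous family of $G$-invariant unitary operators $\mathrm R_{12}(u)$, $u\in i\mathbb R$, on $V_1\otimes V_2$ with the following properties.*

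1. *For $u$ outside a discrete set, the integral (1.2) is a nonzero scalar multiple of $\mathrm R_{12}(u)$.*
2. *The YBE (1.1) holds for any three irreducible unitary representations.*
3. *$\mathrm R_{12}(u)\mathrm R_{21}(-u)=1$. If $\pi_1=\pi_2$, then $\mathrm R_{12}(0)$ is the permutation $\mathrm P$.*
4. *Up to a scalar, $\mathrm R_{12}(u-v)$ is the only bounded $G$-invariant solution of the RLL-relation (2.7).*

Thus complementary series, discrete series, Speh representations and supercuspidal representations are all covered. So are all irreducible unitary representations of the Euclidean conformal group $\mathrm{Spin}(1,5)=\mathrm{SL}(2,\mathbb H)$.

There is a short formal reason for (1.1). Its two sides are integrals of
$$
\pi_1(ab)\otimes\pi_2(a^{-1}c)\otimes\pi_3\big((cb)^{-1}\big)\quad\text{and}\quad\pi_1(b'a')\otimes\pi_2(c'a'^{-1})\otimes\pi_3\big((b'c')^{-1}\big).
$$
These are matched by the matrix version of Lusztig's transformation [16],
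$$
a'=(a+c)^{-1}ab,\qquad b'=a+c,\qquad c'=(a+c)^{-1}cb,
$$
which preserves $a+b+c$. The integrals are not absolutely convergent, so this is not a proof. We proceed instead by identifying (1.2) with the Fourier multiplier of an intertwining operator of $\mathrm{GL}(2,\mathcal A)$. The YBE is then a high-frequency limit of the braid relation for $\mathrm{GL}(3,\mathcal A)$.

Several earlier ideas enter this argument. Fourier transforms of intertwining operators are the basis of Shahidi's local coefficients [20], of which (1.2) is an operator-valued analogue. Brubaker, Buciumas and Bump [5] found R-matrices in the action of intertwiners on metaplectic Whittaker functionals. The algebraic counterpart of our construction is the realization of truncated Yangians as finite W-algebras [6]. Our L-operator is built from the Godement–Jacquet distribution [12]. Matrix integrals of a different kind were used for Yangian invariants in [13].

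We do not treat products of R-operators in infinite-dimensional non-unitary representations. The problem of defining them, raised in [17], is left open.

The paper has two parts. Section 2 concerns the linear groups. Theorem 1 is proved in Sections 2.1–2.3, and Sections 2.4 and 2.5 relate it to the usual Lax matrices and to finite-dimensional solutions. In Section 3 we apply the same argument to the symplectic and orthogonal groups and solve the reflection equation.

## 2 The general linear group

### 2.1 Induced representations and intertwining operators

Let $(\pi_i,V_i)$ be irreducible unitary representations of $G$. Put $\pi_i^u=|\cdot|^u\pi_i$ and $\omega_i=\pi_i(-1)=\pm1$. We denote by
$$
\pi_1^{u_1}\times\dots\times\pi_n^{u_n}
$$
the representation of $\mathrm{GL}(n,\mathcal A)$ obtained by normalized induction from the upper triangular subgroup. It acts by right translations on functions with values in $V=V_1\otimes\dots\otimes V_n$. We keep the same space $V$ for every ordering of the factors, with $\pi_i(g)$ always acting in $V_i$.

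For imaginary $u_i$ this representation is unitary. Restriction of functions to the lower unitriangular subgroup $U$ identifies its space with $L^2(U;V)$.

Put
$$
\bar n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
and let $\bar n_i(x)$, $w_i$ be these matrices placed in rows and columns $i,i+1$. The standard intertwining operator
$$
(\mathrm M_if)(h)=\int_{\mathcal A}f\big(\bar n_i(y)w_ih\big)\,dy\tag{2.1}
$$
interchanges the factors in positions $i$ and $i+1$. We use two known facts.

**(A)** The integral (2.1) converges on smooth vectors when $\operatorname{Re}(u_i-u_{i+1})$ is large. Realize the induced representations on functions on a maximal compact subgroup $K$. Then $\mathrm M_i$ continues to a meromorphic family of continuous operators on smooth vectors. These operators obey the braid relations of the Weyl group, in particular
$$
\mathrm M_1\mathrm M_2\mathrm M_1=\mathrm M_2\mathrm M_1\mathrm M_2 .
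$$
This holds for all reductive groups, see [22], [24, Chapter 10] and [23, Section IV].

**(B)** For irreducible unitary $\pi_1,\pi_2$ the representation $\pi_1\times\pi_2$ is irreducible. See [4, 19, 2] for non-archimedean fields and [21, 3] for archimedean ones.

Now let $n=2$ and $\varphi(x)=f(\bar n(x))$. From the factorization
$$
\bar n(x)\,w=\begin{pmatrix}-x^{-1}&1\\0&x\end{pmatrix}\bar n(x^{-1})\tag{2.2}
$$
we find that $\pi_1\times\pi_2$ acts by
$$
\begin{aligned}
(\bar n(y)\varphi)(x)&=\varphi(x+y),\\
(\operatorname{diag}(a,d)\varphi)(x)&=|a|^{N/2}|d|^{-N/2}\,\pi_1(a)\pi_2(d)\,\varphi(d^{-1}xa),\\
(w\varphi)(x)&=\omega_1|x|^{-N}\pi_1(x^{-1})\pi_2(x)\,\varphi(x^{-1}).
\end{aligned}\tag{2.3}
$$
Insert (2.2) in (2.1) and substitute $g=-y^{-1}$. The operator $\mathrm M(u)\colon\pi_1^u\times\pi_2\to\pi_2\times\pi_1^u$ becomes a convolution:
$$
\mathrm M(u)\varphi=\omega_2\,\mathrm K_u*\varphi,\qquad \mathrm K_u(g)=|g|^{u-N}\pi_1(g)\otimes\pi_2(g^{-1}).\tag{2.4}
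$$
The same kernel serves for $\pi_1^{u+v}\times\pi_2^v$.

For smooth vectors $\mathsf v,\mathsf v'$ the function $\langle\mathrm K_u(x)\mathsf v,\mathsf v'\rangle$ is locally integrable on $\mathcal A$ if $\operatorname{Re}u\ge N$. Its value on a test function $\phi(-x)$ is $\omega_2\langle(\mathrm M(u)f)(1),\mathsf v'\rangle$, where $f$ is the smooth vector supported in the open cell and equal to $\phi\,\mathsf v$ on $U$. By (A), this distribution continues meromorphically in $u$.

We use the Fourier transform $\hat\varphi(\xi)=\int\psi(\operatorname{tr}\xi x)\varphi(x)\,dx$. We shall see that for imaginary $u$ outside a discrete set, $\mathrm K_u$ is tempered and $\hat{\mathrm K}_u$ is a bounded function, strongly continuous on $G$. **By definition, the integral (1.2) is $\hat{\mathrm K}_u(1)$.**

### 2.2 The L-operator and the general invariant R-operator

Over a general local field we cannot differentiate, so we need a substitute for the Lax matrix. Its auxiliary space will be $L^2(G,d^\times g)$. Consider the following unitary operators on $L^2(G;V)$:
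$$
(\mathcal Fk)(\xi)=|\xi|^{N/2}\int\psi(\operatorname{tr}\xi x)\,|x|^{-N/2}k(x)\,dx,
$$
$$
(Jk)(h)=k(h^{-1}),\qquad (Sk)(h)=k(-h),\qquad(\mu_ik)(h)=\pi_i(h)k(h).
$$
They satisfy
$$
\mathcal F^{-1}=\mathcal FS,\qquad S\mu_i=\omega_i\mu_iS,\qquad J\mu_i=\mu_i^{-1}J,
$$
and $S$ commutes with $\mathcal F$ and $J$. The **L-operator** is the unitary operator
$$
\mathrm L_i=\mu_i^{-1}J\mathcal F\mu_i .\tag{2.5}
$$
For imaginary $u$ let $\mathrm L_i(u)$ be the same operator built from $\pi_i^u$. On compactly supported functions it reads
$$
(\mathrm L_i(u)k)(h)=\int_G\psi(\operatorname{tr}g)\,|g|^{u+N/2}\,\pi_i(g)\,k(hg)\,d^\times g.\tag{2.6}
$$
The RLL-relation for an operator $\mathrm R$ on $V_1\otimes V_2$ is
$$
\mathrm R\,\mathrm L_2(v)\,\mathrm L_1(u)=\mathrm L_1(u)\,\mathrm L_2(v)\,\mathrm R .\tag{2.7}
$$
A common shift of $u$ and $v$ conjugates both L-operators by a power of $|h|$. Hence (2.7) depends only on $u-v$.

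**Lemma 1.** *The bounded intertwining operators $\pi_1\times\pi_2\to\pi_2\times\pi_1$ are exactly the Fourier multipliers*
$$
\hat\varphi(\xi)\longmapsto\pi_2(\xi)\,\mathrm R\,\pi_1(\xi)^{-1}\hat\varphi(\xi),\tag{2.8}
$$
*where $\mathrm R$ is a bounded operator which commutes with all $\pi_1(g)\pi_2(g)$ and satisfies $\mathrm R\mathrm L_2\mathrm L_1=\mathrm L_1\mathrm L_2\mathrm R$.*

*Proof.* In the representation $\pi_1\times\pi_2$ we pass to the function
$$
k(\xi)=|\xi|^{N/2}\pi_1(\xi)^{-1}\hat\varphi(\xi).
$$
This is a unitary map onto $L^2(G;V)$, an analogue of the Kirillov model. In $\pi_2\times\pi_1$ we do the same with $\pi_2(\xi)^{-1}$. By (2.3), in both cases the lower triangular subgroup acts by
$$
(\bar n(y)k)(\xi)=\psi(-\operatorname{tr}\xi y)\,k(\xi),\qquad(\operatorname{diag}(a,d)k)(\xi)=\pi_1(d)\pi_2(d)\,k(a^{-1}\xi d).
$$

A bounded operator commuting with all $\bar n(y)$ is multiplication by an operator-valued function of $\xi$. It commutes with all $\operatorname{diag}(a,1)$ exactly when this function is almost everywhere a constant $\mathrm R$. It then commutes with all $\operatorname{diag}(1,d)$ exactly when $\mathrm R$ is $G$-invariant.

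It remains to consider $w$, which generates $\mathrm{GL}(2,\mathcal A)$ together with the lower triangular subgroup. On the function $|x|^{N/2}\varphi(x)$ it acts as $\omega_1\mu_1^{-1}\mu_2J$. Therefore on $k$ it acts as
$$
\omega_1\,\mu_1^{-1}\mathcal F\,\mu_2\mu_1^{-1}J\,\mathcal FS\,\mu_1=\mu_1^{-1}\mathcal F\mu_2\,\mathrm L_1S=(\mu_1\mu_2)^{-1}J\;\mathrm L_2\mathrm L_1\,S .
$$
In $\pi_2\times\pi_1$ we get the same expression with $\mathrm L_1\mathrm L_2$ in place of $\mathrm L_2\mathrm L_1$. An invariant constant operator commutes with $\mu_1\mu_2$, $J$ and $S$. So it intertwines the two actions of $w$ exactly when it satisfies the RLL-relation. ∎

We can now construct the R-operator and prove all of Theorem 1 except the YBE.

**Normalization.** By (2.4), $\mathrm M(u)$ is not identically zero. For imaginary $u$ outside a discrete set it is therefore a nonzero map between the smooth vectors of two unitary representations, which are irreducible by (B). By Schur's lemma it is a multiple of a unitary operator.

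Fix a $K$-finite unit vector $f$ in the compact realization. The meromorphic function
$$
\langle\mathrm M(u)f,\mathrm M(-\bar u)f\rangle
$$
is nonnegative on $i\mathbb R$, so its zeros and poles there have even order. It thus has a meromorphic square root $r(u)$ near $i\mathbb R$, real on $i\mathbb R$.

On each $K$-isotypic component, which is finite-dimensional, $\mathrm M(u)/r(u)$ is meromorphic and is isometric at generic imaginary points. Hence it has no poles on $i\mathbb R$. We obtain a strongly continuous family of unitary intertwining operators for all $u\in i\mathbb R$.

Apply Lemma 1 to this family, with $\pi_1^u$ in place of $\pi_1$. We get a $G$-invariant unitary operator $\mathrm R_{12}(u)$ such that $\mathrm R_{12}(u-v)$ satisfies (2.7). It is strongly continuous in $u$, because the passage from the compact realization to the functions $k$ is strongly continuous in $u$.

**The integral formula.** By (2.4) and (2.8), for every test function $\phi$ the convolution $\mathrm K_u*(\phi\,\mathsf v)$ is given by the bounded Fourier multiplier
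$$
\hat{\mathrm K}_u(\xi)=\omega_2\,r(u)\,|\xi|^{-u}\,\pi_2(\xi)\,\mathrm R_{12}(u)\,\pi_1(\xi)^{-1}.\tag{2.9}
$$
So $\mathrm K_u$ is tempered, and (2.9) is its Fourier transform. This function is strongly continuous on $G$. Setting $\xi=1$ proves statement 1.

**Uniqueness.** By (B) the space of intertwining operators is one-dimensional. Lemma 1 turns this into statement 4.

**Inversion and regularity.** The operators $\mathrm R_{21}(-u)$ and $\mathrm R_{12}(u)^{-1}$ solve the same RLL-relation. Hence $\mathrm R_{12}(u)\mathrm R_{21}(-u)=c(u)$ is a continuous phase. If $\pi_1\not\simeq\pi_2$, we absorb it in $\mathrm R_{21}$.

If $\pi_1=\pi_2$, then $\mathrm R_{21}=\mathrm P\mathrm R_{12}\mathrm P$, so $c$ is even. We divide $\mathrm R_{12}$ by a continuous square root of $c$, which is even as well. At $u=v$ the permutation $\mathrm P$ solves (2.7). By uniqueness and the inversion relation, $\mathrm R_{12}(0)=\pm\mathrm P$, and we choose the plus sign. This proves statement 3.

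### 2.3 The Yang–Baxter equation

The operators $\mathrm M_1$ and $\mathrm M_2$ are Fourier multipliers along two noncommuting subgroups, so they cannot be diagonalized together. They do have common approximate eigenvectors, which is enough. We state the lemma in a form that also covers Section 3.

Let $U$ be a unipotent group over $F$, let $\delta_t$, $t\in F^\times$, be a group of its automorphisms, and let $\theta$ be a unitary character of $U$. Fix a scalar function $\chi\in L^2(U)$ of norm one. For $\mathsf v\in V$ define the wave packet
$$
\varphi_t[\mathsf v](h)=c_t\,\theta(h)\,\chi(\delta_t^{-1}h)\,\mathsf v,
$$
where $c_t>0$ is chosen so that $\|\varphi_t[\mathsf v]\|=\|\mathsf v\|$.

**Lemma 2.** *Suppose that $U=X\ltimes U'$, where both factors are stable under $\delta_t$, and $X$ is a vector space on which $\delta_t$ acts as $t^p$ with $p\ge1$. Write $\theta(x)=\psi(-\langle\xi_0,x\rangle)$ for $x\in X$. Let $\mathrm B$ be the operator on $L^2(U;V)$ which, in the coordinates $h=xh'$, is the Fourier multiplier in $x$ by a bounded operator-valued function $m(\xi)$. If $m$ is strongly continuous at $\xi_0$, then*
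$$
\big\|\mathrm B\,\varphi_t[\mathsf v]-\varphi_t[m(\xi_0)\mathsf v]\big\|\to0\qquad\text{as }|t|_F\to\infty .
$$

*Proof.* Let $\hat\chi(\eta,h')$ be the Fourier transform of $\chi(xh')$ in $x$. By the Plancherel formula and a rescaling, the square of this norm equals
$$
\int|\hat\chi(\eta,h')|^2\,\big\|\big(m(\xi_0+t^{-p}\eta)-m(\xi_0)\big)\mathsf v\big\|^2\,d\eta\,dh'.
$$
It tends to zero by dominated convergence. ∎

We call $m(\xi_0)$ the *symbol* of $\mathrm B$. Since the operators are bounded, the conclusion of Lemma 2 extends to a product of such operators, possibly attached to different subgroups $X$. The product acts asymptotically as the product of the symbols. Consequently, **an identity between two such products implies the same identity between their symbols.**

Now take the lower unitriangular subgroup $U\subset\mathrm{GL}(3,\mathcal A)$, with
$$
\theta(h)=\psi(-\operatorname{tr}h_{21}-\operatorname{tr}h_{32}),\qquad(\delta_th)_{ij}=t^{\,i-j}h_{ij}.
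$$
For $i=1,2$ we have $U=\bar n_i(\mathcal A)\ltimes U_i'$, where $U_i'$ is defined by $h_{i+1,i}=0$.

The factorization (2.2) takes place inside the subgroup $\mathrm{GL}(2,\mathcal A)$ in positions $i,i+1$. So, for fixed $h'\in U'_i$, the operator $\mathrm M_i$ acts on $x\mapsto f(\bar n_i(x)h')$ as the convolution (2.4) for the two representations being interchanged. This holds in the domain of convergence, and hence by continuation.

Let $u_1,u_2,u_3$ be generic and imaginary. By (2.9), Lemma 2 applies to both $\mathrm M_1$ and $\mathrm M_2$, with $\xi_0=1$. When $\mathrm M_i$ moves $\pi_a^{u_a}$ to the right past $\pi_b^{u_b}$, its symbol is $\omega_b\,\mathbb R_{ab}(u_a-u_b)$.

Start from $\pi_1^{u}\times\pi_2^{v}\times\pi_3$. The product $\mathrm M_1\mathrm M_2\mathrm M_1$ interchanges successively the pairs $12$, $13$, $23$. The product $\mathrm M_2\mathrm M_1\mathrm M_2$ interchanges $23$, $13$, $12$. The sign is $\omega_2\omega_3^2$ in both cases, so the braid relation in (A) gives
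$$
\mathbb R_{23}(v)\,\mathbb R_{13}(u)\,\mathbb R_{12}(u-v)=\mathbb R_{12}(u-v)\,\mathbb R_{13}(u)\,\mathbb R_{23}(v).
$$
The normalizing scalars are the same on both sides. We obtain (1.1) for generic imaginary $u,v$, and by strong continuity for all imaginary $u,v$. This completes the proof of Theorem 1. ∎

### 2.4 Lax matrices and the principal series

Let $\mathcal A=\mathrm{Mat}_N(F)$ with $F=\mathbb R$ or $\mathbb C$. Denote by $E^{(i)}$ the matrix of generators $E^{(i)}_{ab}=d\pi_i(e_{ab})$. For $F=\mathbb C$ we take the holomorphic generators; the antiholomorphic ones are treated in the same way. The usual Lax matrix is $\mathsf L_i(z)=z+E^{(i)}$.

**Proposition 1.** *The relation*
$$
\mathrm R_{12}(u)\,\mathsf L_1(z+u)\,\mathsf L_2(z)=\mathsf L_2(z)\,\mathsf L_1(z+u)\,\mathrm R_{12}(u)
$$
*holds for matrix elements between smooth vectors.*

*Proof.* By continuity we may take $u$ generic. Absorb $u$ in $\pi_1$ and write $\mathrm R=\mathrm R_{12}(u)$. The terms linear in $z$ agree by $G$-invariance. By (2.9) and invariance, $\hat{\mathrm K}_u$ is proportional to
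$$
m(\xi)=\pi_2(\xi)\mathrm R\,\pi_1(\xi)^{-1}=\pi_1(\xi)^{-1}\mathrm R\,\pi_2(\xi).
$$
This gives two expressions for $X_{ab}=-\partial m/\partial\xi_{ab}$ at $\xi=1$:
$$
X_{ab}=\mathrm RE^{(1)}_{ab}-E^{(2)}_{ab}\mathrm R=E^{(1)}_{ab}\mathrm R-\mathrm RE^{(2)}_{ab}.
$$
The identity $d\pi_1(xe_{cb})\,\pi_1(x)=\pi_1(x)\,d\pi_1(e_{cb}x)$ implies
$$
\sum_aE^{(1)}_{ab}\,x_{ac}\mathrm K_u=\sum_ax_{ba}\mathrm K_u\,E^{(1)}_{ca},
$$
first for large $\operatorname{Re}u$ and then by continuation. Its Fourier transform at $\xi=1$ is
$$
\sum_aE^{(1)}_{ab}X_{ca}=\sum_aX_{ab}E^{(1)}_{ca}.
$$
Insert the first expression for $X$ on the left and the second on the right. The terms $E^{(1)}\mathrm RE^{(1)}$ cancel, leaving
$$
(E^{(2)}E^{(1)})_{cb}\,\mathrm R=\mathrm R\,(E^{(1)}E^{(2)})_{cb}.\qquad∎
$$

For comparison with [7, 8] we compute the kernel for $\mathrm{GL}(2,\mathbb C)$. This calculation is formal and is not used elsewhere. Write $[z]^\alpha=z^\alpha\bar z^{\bar\alpha}$. Let $\pi_1$ act on homogeneous functions of a row vector, of degree $2s$, by $\Phi(x)\mapsto[\det g]^{-s}\Phi(xg)$. Let $\pi_2$ act similarly with spin $\ell$, and assume $s-\bar s,\ \ell-\bar\ell\in\mathbb Z$.

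For fixed $z_1,z_2$ parametrize $g$ by
$$
(z_1,1)g=\lambda_1(w_1,1),\qquad(w_2,1)g=\lambda_2(z_2,1).
$$
With $z_{12}=z_1-z_2$ and $w_{12}=w_1-w_2$, we have
$$
\det g=\lambda_1\lambda_2\frac{w_1-z_2}{z_1-w_2},\qquad\operatorname{tr}g=\frac{\lambda_1w_{12}+\lambda_2z_{12}}{z_1-w_2},\qquad d^\times g=\frac{d\lambda_1\,d\lambda_2\,dw_1\,dw_2}{[\lambda_2]^2[z_1-w_2][w_1-z_2]}.
$$
The integrals over $\lambda_1$ and $\lambda_2$ are complex gamma functions. What remains is the kernel
$$
[z_{12}]^{-u+s+\ell+1}\,[z_1-w_2]^{u+s-\ell-1}\,[w_1-z_2]^{u-s+\ell-1}\,[w_{12}]^{-u-s-\ell-1}.
$$
This is the product of four elementary intertwiners used in [7], composed with the permutation and taken at the spectral parameter $-u$.

### 2.5 Finite-dimensional reductions

The kernel $\mathrm K_u$ makes sense for all admissible representations when $\operatorname{Re}u$ is large. It is built from matrix elements, so passing to a subrepresentation or a quotient of the principal series does not change its form.

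For example, let $G=\mathrm{GL}(N,\mathbb C)$. Take a polynomial representation $\rho$ in the first space and an irreducible admissible representation $\pi$ in the second. By the functional equation of [12], the Fourier transform of $|x|^{u-N}\pi(x^{-1})$ is, on $G$, a scalar multiple of $|\xi|^{-u}\pi(\xi)$. Multiplication by $x_{ab}$ becomes differentiation in $\xi_{ba}$. Hence, up to a scalar,
$$
\mathbb R_{12}(u)=\rho(\partial)\;|\xi|^{-u}\pi(\xi)\Big|_{\xi=1},\qquad\partial_{ab}=\frac{\partial}{\partial\xi_{ba}}.\tag{2.10}
$$
For the vector representation this is the Lax operator $\sum e_{ab}\otimes E_{ba}-u$. For general $\rho$, the higher Capelli identities [18] identify (2.10) with the fused product of Lax operators.

A second source of finite-dimensional solutions needs no reduction at all. If $\mathcal A$ is a division algebra, then $G/F^\times$ is compact and every irreducible unitary representation of $G$ is finite-dimensional.

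**Proposition 2.** *Let $\mathcal A$ be a division algebra, $\pi$ an irreducible unitary representation of $G$ of dimension $d$, and $dg$ the invariant probability measure on $G/F^\times$. The matrix*
$$
R(u)=d\int_{G/F^\times}\left(\frac{|g|}{|\operatorname{tr}g|_F^{N}}\right)^{u}\pi(g)\otimes\pi(g^{-1})\,dg,\qquad\operatorname{Re}u<\frac1N,\tag{2.11}
$$
*solves the YBE. It equals $\mathrm P$ at $u=0$, and it is a multiple of a unitary matrix for imaginary $u$. If $F$ is non-archimedean with $q$ elements in its residue field, then $R(u)$ is a rational function of $q^u$.*

*Proof.* The kernel $\mathrm K_u$ is locally integrable for $\operatorname{Re}u>0$. For a test function $\phi$ we have, up to a constant,
$$
\langle\hat{\mathrm K}_u,\phi\rangle=\int_{G/F^\times}|g|^u\,\pi(g)\otimes\pi(g^{-1})\int_{F^\times}|t|_F^{Nu}\,\hat\phi(tg)\,d^\times t\,dg .
$$
For $0<\operatorname{Re}Nu<1$, Tate's functional equation turns the inner integral into
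$$
\Gamma_F(Nu)\int|\operatorname{tr}\xi g|_F^{-Nu}\phi(\xi)\,d\xi,
$$
where $\Gamma_F$ is the gamma function of $F$. Thus $\hat{\mathrm K}_u(1)$ is proportional to $\Gamma_F(Nu)R(u)$. The integral (2.11) is holomorphic for $\operatorname{Re}u<1/N$, so Theorem 1 and analytic continuation give the YBE and the unitarity statement.

The equality $R(0)=\mathrm P$ is Schur's orthogonality relation. In the non-archimedean case $\pi$ is locally constant, and $\operatorname{tr}g=0$ is a hyperplane in the projective space $G/F^\times$. The integral is then a finite sum of geometric series in powers of $q^u$. ∎

The corresponding spin chain has the Hermitian Hamiltonian density
$$
d\,\mathrm P\int_{G/F^\times}\log\frac{|g|}{|\operatorname{tr}g|_F^{N}}\;\pi(g)\otimes\pi(g^{-1})\,dg .
$$
For the real quaternions, (2.11) is an integral over $\mathrm{SU}(2)$, and for spin $\frac12$ it is proportional to Yang's matrix $\mathrm P-u$. For $p$-adic division algebras with $N\ge2$ it gives trigonometric solutions of unbounded dimension, each invariant under an irreducible finite projective group.

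As an example, take the quaternions over $\mathbb Q_2$, with maximal order $\mathcal O$. The quotient $G/F^\times(1+2\mathcal O)$ is the rotation group of the cube. Let $\pi$ be its defining three-dimensional representation, and put $y=2^u$, $m=y^2/(2-y^2)$. The averages of the weight in (2.11) over the cosets are:

| Rotation | identity | face half-turn | order 3 | order 4 | edge half-turn |
|---|---|---|---|---|---|
| Average | $m$ | $m$ | $1$ | $y$ | $ym$ |

The partial transpose of $R$ is a class function evaluated in $\pi\otimes\pi$. Its eigenvalues on the components of dimensions $1$, $2$, $3$ (symmetric) and $3$ (antisymmetric) are proportional to
$$
4-y,\qquad 2(y-1),\qquad y(y-1),\qquad -y(y-1).
$$
Transposing back, we find
$$
\mathrm PR(u)\ \propto\ 1+(y-1)\sum_ae_{aa}\otimes e_{aa}+\frac{y(y-1)}{2-y}\sum_{a,b}e_{ab}\otimes e_{ab}.
$$
This is a solution of Fuss–Catalan type, cf. [10]. We do not attempt to match the general solutions (2.11) with known families.

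## 3 The symplectic and orthogonal groups

The argument of Section 2.3 uses only a braid relation and the continuity of Fourier multipliers. Applied to a root system of type $C_2$, it solves the reflection equation [25]. For the principal series of $\mathrm{SL}(2,\mathbb C)$, a reflection operator was studied in [26].

### 3.1 The intertwining operator and the reflection operator

Let $F$ have characteristic zero and $G=\mathrm{GL}(N,F)$. Fix $\varepsilon=\pm1$, with $N$ even if $\varepsilon=-1$. Put
$$
\mathcal S=\{x\in\mathrm{Mat}_N(F)\colon x^t=\varepsilon x\},
$$
and fix an invertible $\sigma\in\mathcal S$. For an irreducible unitary representation $\pi$ of $G$ define
$$
\mathbb K(u)=\int_{\mathcal S}\psi(\operatorname{tr}\sigma x)\,|x|^{u-(N+\varepsilon)/2}\,\pi(x)\,dx.\tag{3.1}
$$
As before, this means the value at $\sigma$ of the Fourier transform of the continued distribution.

Consider the group $\mathrm{Sp}(2N,F)$ or $\mathrm{SO}(2N,F)$ preserving the form $w'=\left(\begin{smallmatrix}0&1\\-\varepsilon&0\end{smallmatrix}\right)$. Induce $\pi^u$ from the upper triangular subgroup, whose Levi factor consists of the matrices $\operatorname{diag}(a,(a^t)^{-1})$. The opposite unipotent radical is $\bar n(\mathcal S)$.

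The operator (2.1), with $w'$ in place of $w$ and integration over $\mathcal S$, maps this representation to the one induced from
$$
(\pi^u)^\star(a)=\pi^u\big((a^t)^{-1}\big).
$$
The analogue of (2.2) is
$$
\bar n(y)\,w'=\begin{pmatrix}\varepsilon y^{-1}&1\\0&y\end{pmatrix}\bar n(-\varepsilon y^{-1}).
$$
After the substitution $x=\varepsilon y^{-1}$, the intertwining operator becomes convolution with $|x|^{u-(N+\varepsilon)/2}\pi(x)$ on $\mathcal S$.

For imaginary $u$ outside a discrete set, a standard intertwining operator attached to irreducible unitary inducing data is a nonzero multiple of a unitary operator [1, Theorem 2.1]. Ours commutes with translations, so it is a bounded Fourier multiplier $m(\xi)$. Commutation with the Levi factor gives, for each $a$ and almost all $\xi$,
$$
m(a^t\xi a)=\pi^u(a)^{-1}\,m(\xi)\,\pi^u(a^t)^{-1}.
$$
The orbit of $\sigma$ is open. By Fubini's theorem, $m$ agrees almost everywhere on this orbit with a strongly continuous function. Thus $\mathbb K(u)=m(\sigma)$ is well defined and is a nonzero multiple of a unitary operator.

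### 3.2 The reflection equation

Let $\mathbb R'_{12}(u)$ be the integral (1.2) for the pair $(\pi_1,\pi_2^\star)$:
$$
\mathbb R'_{12}(u)=\int_G\psi(\operatorname{tr}g)\,|g|^u\,\pi_1(g)\otimes\pi_2(g^t)\,d^\times g .
$$

**Theorem 2.** *For any irreducible unitary representations $\pi_1,\pi_2$ of $\mathrm{GL}(N,F)$ and generic imaginary $u,v$,*
$$
\mathbb R_{12}(u-v)\,\mathbb K_1(u)\,\mathbb R'_{12}(u+v)\,\mathbb K_2(v)=\mathbb K_2(v)\,\mathbb R'_{12}(u+v)\,\mathbb K_1(u)\,\mathbb R_{12}(u-v).
$$
*Each factor is a nonzero multiple of a unitary operator.*

*Proof.* Put $\alpha=\pi_1^u$ and $\beta=\pi_2^v$. Induce $\alpha\otimes\beta$ to $\mathrm{Sp}(4N,F)$ or $\mathrm{SO}(4N,F)$ from the parabolic subgroup with Levi factor $G\times G$.

There are two elementary intertwiners. The operator $\mathrm M_1$ interchanges the two representations, and $\mathrm M_2$ applies $\star$ to the second one. The corresponding Weyl group representatives satisfy the braid relation of length four, so (A) gives
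$$
\mathrm M_1\mathrm M_2\mathrm M_1\mathrm M_2=\mathrm M_2\mathrm M_1\mathrm M_2\mathrm M_1 .
$$

The two simple root subgroups of the opposite unipotent radical are $\mathrm{Mat}_N(F)$ and $\mathcal S$. Denote their coordinates by $x$ and $y$, and take $\theta=\psi(-\operatorname{tr}x-\operatorname{tr}\sigma y)$. Let $\delta_t$ be conjugation by the central element of the Levi factor that multiplies both $x$ and $y$ by $t^2$. Lemma 2 then applies to both intertwiners.

Write $\mathbb R[\cdot,\cdot]$ and $\mathbb K[\cdot]$ for the integrals (1.2) and (3.1) attached to the indicated twisted representations. Passing to symbols, and cancelling the sign $\omega_1\omega_2$ that occurs on each side, we get
$$
\mathbb R[\beta^\star,\alpha^\star]\,\mathbb K[\alpha]\,\mathbb R[\alpha,\beta^\star]\,\mathbb K[\beta]=\mathbb K[\beta]\,\mathbb R[\beta,\alpha^\star]\,\mathbb K[\alpha]\,\mathbb R[\alpha,\beta].
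$$
The substitution $g\mapsto g^t$ in the kernels fixes the point $\xi=1$. It shows that
$$
\mathbb R[\beta^\star,\alpha^\star]=\mathbb R[\alpha,\beta]=\mathbb R_{12}(u-v),\qquad\mathbb R[\beta,\alpha^\star]=\mathbb R[\alpha,\beta^\star]=\mathbb R'_{12}(u+v).
$$
This is the required equation. The last assertion follows from Theorem 1 and Section 3.1. ∎
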